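\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GO}{GO} \DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\As}{As}

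\begin{document}

\title[Galois representations for Bianchi modular forms]
{A short construction of Galois representations for Bianchi modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Taylor and Berger--Harcos which
attaches an irreducible $\ell$-adic Galois representation to a cohomological
cusp form on $\GL_2$ over an imaginary quadratic field, with Galois invariant
central character. An elementary average over primes replaces the
non-vanishing theorem of Friedberg and Hoffstein, and the $2$-dimensional
representation is obtained as a space of inertia invariants in a single
$4$-dimensional one.
\end{abstract}

\keywords{Galois representations, Bianchi modular forms, theta lifts, central
$L$-values}
\subjclass[2020]{Primary 11F80; Secondary 11F46, 11F67, 11F70}

\maketitle
\tableofcontents

\section{Introduction}

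Fix a prime $\ell$ and an imaginary quadratic field $K$, with complex
conjugation $c$ and absolute Galois group $G_K$. Consider a unitary cuspidal
automorphic representation $\pi$ of $\GL_2(\A_K)$ of weight $k\geq2$, meaning
that the parameter of $\pi_\infty$ is
$z\mapsto\diag((z/|z|)^{k-1},(z/|z|)^{1-k})$, and write $\omega$ for its central
character. At a prime $v$ where $\pi$ is unramified, the Satake parameters
$\alpha_v,\beta_v$ of the twist\footnote{This twist has parameter
$\diag(z^{1-k},\ov z^{1-k})$, as in \cite{BH}. Throughout we fix an isomorphism
$\ov\Q_\ell\cong\C$, and we view id\`ele class characters of finite order as
Galois characters.} $\pi\otimes|\det|^{(1-k)/2}$ define the Hecke polynomial
\[P_v(X)=(X-\alpha_v)(X-\beta_v)=X^2-\lambda_vX+\omega(v)(Nv)^{k-1}.\]
When $\omega=\omega^c$, Taylor \cite{T} used the theta lifts of
Harris--Soudry--Taylor \cite{HST} to realize $P_v$ as the Frobenius polynomial of
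a Galois representation for a set of $v$ of density one, subject to some
technical hypotheses. Berger and Harcos \cite[Theorem~1.1]{BH} removed these
hypotheses and made the exceptional set finite and explicit. The purpose of this
note is to give a simpler proof of their result, which reads as follows.

\begin{thm}\label{main}
Suppose that $\omega=\omega^c$, and let $S=S(\pi)$ consist of the primes of $K$
above $\ell$ together with those at which one of $K/\Q$, $\pi$, $\pi^c$ ramifies.
Then there is a continuous irreducible representation
$\rho:G_K\to\GL_2(\ov\Q_\ell)$, unramified outside $S$, such that
$\rho(\Frob_v)$ has characteristic polynomial $P_v$ for every $v\notin S$.
\end{thm}

As in \cite{T,BH}, we lift $\pi$ and its quadratic twists to Siegel modular forms
and pass to the associated $4$-dimensional Galois representations. Two
difficulties arise, and we resolve both in a different way.

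The first is to show that the lifts are nonzero. This requires a nonzero central
$L$-value, which \cite{BH} obtains for a dense set of twists from the theorem of
Friedberg and Hoffstein \cite{FH} and a study of root numbers. We vary a ring
class character instead of a quadratic one. If all the resulting central values
vanished, then Parseval's identity would force an Asai $L$-function to vanish at
$s=1$, which is known not to happen. Thus every $\pi\not\cong\pi^c$ lifts
(Sections~\ref{theta} and \ref{central}).

The second is to separate $\rho$ from $\rho^c$. In \cite{BH} each $4$-dimensional
representation is shown to be induced, the inducing representations are shown to
be irreducible over all quadratic extensions of $K$, and they are then matched
with one another up to signs, which must in turn be determined. We twist instead
by a quadratic character $\mu$ for which $\mu\mu^c$ ramifies at a prime outside
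$S$. In the representation that ought to be $\rho\oplus(\rho^c\otimes\mu\mu^c)$,
inertia at this prime acts through an involution, and we define $\rho$ to be its
fixed space (Section~\ref{twists}). No irreducibility, base change or automorphic
induction enters the construction, and dihedral forms and twists of forms coming
from $\Q$ need no separate theory.

\begin{rem}
We share three inputs with \cite{BH}: the theta correspondence of \cite{HST}, the
Galois representations of Laumon and Weissauer for Siegel forms of regular
weight, and Taylor's congruences. They are stated as Theorems~\ref{HST},
\ref{LW} and \ref{cong}. Apart from the standard theory of $\GL_2$, we also use
Shahidi's non-vanishing theorem at $s=1$ and, for irreducibility only, Henniart's
theorem on abelian representations.
\end{rem}

\begin{rem}
Mok \cite{M} extends the theorem to CM fields. He obtains the lifts from Arthur's
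classification and separates $\rho$ from $\rho^c$ by the method of \cite{T,BH}.
Takeda \cite{Ta} proves that the lifts are nonzero under a temperedness
hypothesis; see also \cite{BDPS}, and \cite{GQT,N} for the approach through inner
product formulas. The much more general constructions of \cite{HLTT,Sch} rest on
the $\ell$-adic geometry of compactified Shimura varieties.
\end{rem}

\begin{rem}
The use of quadratic twists is Taylor's idea. Comparing two twists on the kernel
of a quadratic character, and adding and subtracting traces at a split prime, are
steps that also occur in \cite{BH}. Summands are separated by means of auxiliary
characters in \cite[\S7]{HLTT} and \cite[\S V.3]{Sch}, where characters of large
or infinite order are available; Lemma~\ref{split} is an analogue for characters
of order two. Averaging central values over ring class characters goes back to
Rohrlich \cite{R}, and Lemma~\ref{limit} is a soft non-archimedean version of the
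analysis of sheared geodesics by Oh--Shah \cite{OS} and Kelmer--Kontorovich
\cite{KK}.
\end{rem}

\section{Theta lifts}\label{theta}

From now on $\omega=\omega^c$, and $\A$ denotes the ad\`eles of $\Q$. We can write
$\omega=\tilde\omega\circ N_{K/\Q}$ for two id\`ele class characters
$\tilde\omega$ of $\Q$, of opposite parity. We take the one with
$\tilde\omega_\infty=\operatorname{sgn}^k$. For a place $p$ of $\Q$ we write
$\pi_p=\bigotimes_{v\mid p}\pi_v$. Root numbers are taken with respect to the
standard additive character composed with the trace.

\begin{thm}[Harris--Soudry--Taylor]\label{HST}
Suppose that $\pi\not\cong\pi^c$ and that some id\`ele class character $\varphi$
of $K$ satisfies
\begin{equation}\label{crit}
\varphi|_{\A^\times}=\tilde\omega,\qquad
\eps(1/2,\pi_\infty\otimes\varphi_\infty^{-1})=(-1)^{k-1},\qquad
L(1/2,\pi\otimes\varphi^{-1})\neq0.
\end{equation}
Then there is a cuspidal automorphic representation $\Pi$ of $\GSp_4(\A)$ with the
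following properties.
\begin{itemize}
\item $\Pi_\infty$ is the holomorphic limit of discrete series of weight $(k,2)$.
\item At each prime $p$ not below $S$, the representation $\Pi_p$ is unramified,
with spinor $L$-factor $\prod_{v\mid p}L(s,\pi_v)$.
\end{itemize}
\end{thm}

This is the unconditional part of \cite{HST}, namely Propositions~1--3 and
Lemma~14 there, recalled also in \cite[\S2]{BH}. The pair $(\pi,\tilde\omega)$
extends to $\GO(3,1)$ once a sign is chosen at each place $p$ with
$\pi_p\cong\pi_p^c$, and one chooses
$\tilde\omega_p(-1)\eps(1/2,\pi_p\otimes\varphi_p^{-1})$. The theta lift is then
nonzero because the central value is. It is holomorphic because the sign at
infinity is $-1$, and unramified at the primes not below $S$ because the sign is
$+1$ there. It is cuspidal because $\pi\not\cong\pi^c$ (see also
\cite[Theorem~1.3]{Ta}).

We shall find $\varphi$ with the help of the next result, to be proved in
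Section~\ref{central}.

\begin{prop}\label{nonvan}
Let $\sigma$ be a unitary cuspidal automorphic representation of $\GL_2(\A_K)$
whose central character is trivial on $\A^\times$. Suppose that
$\sigma_{\q^c}\not\cong\sigma_\q^\vee$ for some rational prime $q=\q\q^c$ split in
$K$. Then $L(1/2,\sigma\otimes\chi)\neq0$ for some character $\chi$ of the compact
group $C=\A_K^\times/K^\times\A^\times\C^\times$.
\end{prop}

\begin{thm}\label{lift}
The conclusion of Theorem~\ref{HST} holds whenever $\pi\not\cong\pi^c$.
\end{thm}

\begin{proof}
The images of $\A^\times$ and $\C^\times$ in the id\`ele class group of $K$
generate a closed subgroup and meet in $\R^\times$. Hence $\tilde\omega$ extends to
a unitary id\`ele class character $\varphi_0$ of $K$ with infinite component
$(z/|z|)^{k-2}$. The central character of $\sigma=\pi\otimes\varphi_0^{-1}$ is
trivial on $\A^\times$, and $\varphi_0\varphi_0^c=\omega$ gives
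\[\sigma^\vee\cong\pi\otimes(\varphi_0^c)^{-1},\qquad
\sigma^c\cong\pi^c\otimes(\varphi_0^c)^{-1}.\]
The representations $\pi$ and $\pi^c$ agree at almost all inert primes, so by
strong multiplicity one they differ at a split prime. Proposition~\ref{nonvan}
therefore applies and yields a character $\chi$. Now $\varphi=\varphi_0\chi^{-1}$
satisfies the first and third conditions in \eqref{crit}. It also satisfies the
second, since $\pi_\infty\otimes\varphi_\infty^{-1}$ has parameter
$(z/|z|)\oplus(z/|z|)^{3-2k}$ and root number $i\cdot i^{2k-3}=(-1)^{k-1}$.
\end{proof}

\section{Non-vanishing of central values}\label{central}

In this section we prove Proposition~\ref{nonvan}, using the basic facts on
Whittaker models and Hecke integrals from \cite{JL}. Put
\[a(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in\GL_2(\Q).\]
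Let $V$ be the space of forms in $\sigma$ that are fixed by $a(z)$ for all $z$ in
the unit circle of $K_\infty=\C$. It is stable under translation by the finite
adelic group.

Assume, for a contradiction, that $L(1/2,\sigma\otimes\chi)=0$ for all characters
$\chi$ of $C$. For $f\in V$ the function
$y\mapsto\int_{\A^\times/\Q^\times}f(a(yt))\,d^\times t$ is continuous on $C$. Its
Fourier coefficients are Hecke integrals, hence multiples of the values
$L(1/2,\sigma\otimes\chi)$. So the function is zero, and in particular
\begin{equation}\label{period}
\int_{\A^\times/\Q^\times}f(a(t))\,d^\times t=0,\qquad f\in V.
\end{equation}

Now let $f\in V$, put $F=f+\sigma(w)f$, and consider
\[Z(s)=\int_{\A^\times/\Q^\times}\int_{\A/\Q}F(n(x)a(t))\,|t|^s\,dx\,d^\times t.\]
This is holomorphic for $\Re s>0$, because $F$ is bounded and $F(n(x)a(t))$ decays
rapidly as $|t|\to\infty$.

\begin{lem}\label{limit}
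It follows from \eqref{period} that $Z(s)\to0$ as $s\to0+$.
\end{lem}

\begin{proof}
Choose $M$ such that $f$, and hence $F$, is fixed by the principal congruence
subgroup of level $M$ in $\GL_2(\hat\Z)$. Identify $\A^\times/\Q^\times$ with
$\R_{>0}\times\hat\Z^\times$. For $x\in\R$ and $y>0$, placed at infinity, define
\[\Phi(x,y)=\int_{\hat\Z^\times}F(n(x)a(yu))\,du
=\sum_{j\in\Z}\Phi_j(y)e^{2\pi ijx/M};\]
the function has period $M$ in $x$. Then
$Z(s)=\int_0^\infty\Phi_0(y)y^s\,dy/y$. The right derivatives of $F$ are bounded,
so $y^2\partial_x^2\Phi$ is bounded, and Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{j\in\Z}(jy)^4|\Phi_j(y)|^2\ll1,\qquad y>0.
\end{equation}
Implied constants depend only on $f$ and $M$.

Let $p\nmid M$ be a prime. Write $n_p$ for the matrix $n(1/p)$ and $\varpi$ for the
id\`ele $p$, both placed at $p$ alone. From $f(g)=f(wg)$ and the identity
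\[w\,n(1/p)=p^{-1}a(p^2)\,n(1/p)\begin{pmatrix}-1&0\\p&1\end{pmatrix}\]
in $\GL_2(\Q_p)$ we get $f(a(t)n_p)=f(a(\varpi^2/t)n_pw)$. The substitution
$t\mapsto\varpi^2/t$ exchanges the ranges $|t|<1/p$ and $|t|>1/p$. Thus
\eqref{period}, applied to $\sigma(n_p)f$, says that
\[\int_{1/p}^\infty\int_{\hat\Z^\times}F(a(yu)n_p)\,du\,\frac{dy}{y}=0.\]
If $b$ is an integer with $bM\equiv-u_p\pmod p$, then left multiplication by the
rational matrix $n(bM/p)$ shows that $F(a(yu)n_p)=F(n(bM/p)_\infty\,a(yu))$. The
right side depends on $u_p$ only through $b$. So the inner integral above is the
mean of $\Phi(bM/p,y)$ over $1\leq b\leq p-1$. The missing term $\Phi(0,y)$ decays
rapidly at $0$ and at $\infty$. Restoring it and summing over $b$, we find
\begin{equation}\label{shear}
\int_{1/p}^\infty\sum_{m\in\Z}\Phi_{mp}(y)\,\frac{dy}{y}
=\frac1p\int_{1/p}^\infty\Phi(0,y)\,\frac{dy}{y}\ll\frac1p.
\end{equation}

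Put $J(Y)=\int_{1/Y}^\infty\Phi_0(y)\,dy/y$, so that the term $m=0$ in
\eqref{shear} is $J(p)$. Fix $0<\eta<1$, let $Y$ be large, and let $p$ run through
the $r$ primes in $[Y,(1+\eta)Y]$. By \eqref{parseval} and the Cauchy--Schwarz
inequality,
\[\sum_p|\Phi_{mp}(y)|\ll r^{1/2}(mYy)^{-2},\qquad m\neq0.\]
Summing over $m\neq0$ and integrating against $dy/y$ over $y>1/(2Y)$ gives
$O(r^{1/2})$. By \eqref{shear}, the mean of $|J(p)|$ is therefore
$O(Y^{-1}+r^{-1/2})$. As $\Phi_0$ is bounded we have $J(Y)=J(p)+O(\eta)$, whence
\[J(Y)\ll\eta+Y^{-1}+r^{-1/2}.\]
The prime number theorem shows that $r\to\infty$ with $Y$, and $\eta$ is arbitrary.
So $J(Y)\to0$ as $Y\to\infty$. Since $J$ decays rapidly at $0$ and
$Z(s)=s\int_0^\infty J(Y)Y^{-s}\,dY/Y$, the lemma follows.
\end{proof}

We next evaluate $Z(s)$ as in \cite{A,F}. Write $K=\Q(\sqrt d)$ and form Whittaker
models with respect to $\psi(z)=\psi_\Q(\tr(z\sqrt d))$, where $\psi_\Q$ is the
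standard character of $\A/\Q$. For $\xi\in K$, the character $x\mapsto\psi(\xi x)$
is trivial on $\A$ exactly when $\xi\in\Q$. Integration over $\A/\Q$ thus keeps only
the terms $\xi\in\Q^\times$ of the expansion
$F(g)=\sum_{\xi\in K^\times}W_F(a(\xi)g)$. For $\Re s$ large we obtain
\[Z(s)=\int_{\A^\times}W_F(a(t))\,|t|^s\,d^\times t.\]

For a place $p$ of $\Q$ and a Whittaker function $W$ of $\sigma_p$, set
\[Z_p(s,W)=\int_{\Q_p^\times}W(a(t))\,|t|^s\,d^\times t.\]
This converges absolutely for $\Re s\geq0$, since $\sigma_p$ is unitary and generic.
For finite $p$ the functional $Z_p(0,\cdot)$ is nonzero, because the Kirillov model
contains all locally constant functions of compact support. At infinity, take a
vector whose local Hecke integral $\int_{\C^\times}W(a(z))\,d^\times z$ is nonzero
and average it over the $a(z)$ with $|z|=1$. The result is a vector $W_\infty$ fixed
by these elements, with $Z_\infty(0,W_\infty)\neq0$.

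Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, $q$ and all
primes where $K$, $\sigma$ or $\psi$ is ramified. Take $f\in V$ with Whittaker
function $\prod_pW_p$, where $W_p$ is the normalized spherical vector for
$p\notin\Sigma$, where $Z_p(0,W_p)\neq0$ for $p\in\Sigma\setminus\{q\}$, and where
$W_q$ is arbitrary. For $p\notin\Sigma$ the usual formula for $W_p(a(p^j))$ gives
$Z_p(s,W_p)=(1-p^{-2-2s})L(1+s,\sigma_p,\As)$ in terms of the Asai
$L$-factor\footnote{The factor $L(s,\sigma_p,\As)$ equals
$L(s,\sigma_v\times\sigma_{v^c})$ if $p=vv^c$ splits. If $p$ is inert and $\sigma_p$
has Satake parameters $\alpha,\beta$, it is the inverse of
$(1-\alpha p^{-s})(1-\beta p^{-s})(1-\alpha\beta p^{-2s})$.}, and $w$ fixes $W_p$.
Hence
\begin{equation}\label{asai}
Z(s)=\frac{L^\Sigma(1+s,\sigma,\As)}{\zeta^\Sigma(2+2s)}
\Bigl(\prod_{p\in\Sigma}Z_p(s,W_p)+\prod_{p\in\Sigma}Z_p(s,\sigma_p(w)W_p)\Bigr).
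\end{equation}

By Shahidi's theorem \cite[Theorem~5.1]{Sh}, the partial Asai $L$-function of a
unitary cuspidal representation is meromorphic and has no zero at $s=1$ (it may
have a pole). So \eqref{asai} holds for $\Re s>0$, and by Lemma~\ref{limit} the
expression in parentheses vanishes at $s=0$. As $W_q$ is arbitrary, this means that
the nonzero functional $Z_q(0,\cdot)$ is an eigenvector of $w$. It is visibly
invariant under the scalars in $\Q_q^\times$ and under $a(t)$ and $n(x)$ for
$t\in\Q_q^\times$, $x\in\Q_q$. It is therefore invariant under $w\,n(x)\,w$ too, and
so under all of $\GL_2(\Q_q)$. But a nonzero invariant functional on
$\sigma_\q\otimes\sigma_{\q^c}$ forces $\sigma_{\q^c}\cong\sigma_\q^\vee$. This
contradiction proves Proposition~\ref{nonvan}.

\section{$4$-dimensional Galois representations}\label{four}

Theorem~\ref{lift} attaches a Siegel cusp form of weight $(k,2)$ to every
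$\pi\not\cong\pi^c$. We now turn this form into a Galois representation.

\begin{prop}\label{tau}
If $\pi\not\cong\pi^c$, there is a continuous semisimple representation
$\tau(\pi):G_K\to\GL_4(\ov\Q_\ell)$, unramified outside $S$, whose Frobenius
polynomial at each $v\notin S$ is $P_vP_{v^c}$.
\end{prop}

The argument is Taylor's \cite[\S1.3]{T2}, and we include it for completeness.
Choose a level $N\geq3$ for our form whose prime factors are exactly the primes
below $S$. Let $\HH$ be the Hecke algebra of $\GSp_4$ away from $N$, with
coefficients in $\Z_{(\ell)}$, and let $Q_p\in\HH[X]$ be the monic spinor Hecke
polynomial at $p\nmid N$. Let $\TT_\kappa$ be the image of $\HH$ in the
endomorphisms of the holomorphic cusp forms of weight $\kappa$ and level $N$,
tensored with $\Z_\ell$. It is a reduced ring, finite and free over $\Z_\ell$. We
need the following two results.

\begin{thm}[Weissauer \cite{We}; see also Laumon \cite{L}]\label{LW}
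Let $\kappa=(k_1,k_2)$ with $k_1\geq k_2\geq3$. For every $\Z_\ell$-algebra
homomorphism $\theta:\TT_\kappa\to\ov\Q_\ell$ there is a continuous representation
$\Gal(\ov\Q/\Q)\to\GL_4(\ov\Q_\ell)$ which is unramified at each $p\nmid N$, with
Frobenius polynomial $\theta(Q_p)$.
\end{thm}

\begin{thm}[{Taylor \cite[Proposition~3]{T2}}]\label{cong}
Let $\theta:\HH\to\OO$ be the eigenvalue system of a cusp form of weight $(k,2)$ and
level $N$, where $\OO$ is the ring of integers of a finite extension of $\Q_\ell$.
For every $n\geq1$ there is $j\geq1$ such that $\theta\bmod\ell^n$ factors through
$\TT_{(k+j,2+j)}$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{tau}]
Let $\theta$ be the eigenvalue system of our form. Given $n$, take the weight
$\kappa$ supplied by Theorem~\ref{cong}. The homomorphisms
$\TT_\kappa\to\ov\Q_\ell$ embed $\TT_\kappa$ as a closed subring in a finite product
of copies of $\ov\Q_\ell$. The traces of the representations in Theorem~\ref{LW}
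form a continuous $4$-dimensional pseudo-representation with values in this
product. Its value at $\Frob_p^m$, for $m\geq1$, is the $m$-th power sum of the roots
of $Q_p$, which lies in $\TT_\kappa$. By the Chebotarev density theorem all its
values lie in $\TT_\kappa$, so we may push it forward to $\OO/\ell^n$.

These pseudo-representations are compatible as $n$ varies, again by Chebotarev. By
\cite[Theorem~1]{T2} their limit is the trace of a continuous semisimple
$4$-dimensional representation of $\Gal(\ov\Q/\Q)$ over $\ov\Q_\ell$, unramified
outside $N$. Its Frobenius polynomial $\theta(Q_p)$ is $P_v(X)P_{v^c}(X)$ if
$p=vv^c$ splits and $P_v(X^2)$ if $p=v$ is inert. The restriction to $G_K$ is the
required $\tau(\pi)$.
\end{proof}

\section{Ramified twists}\label{twists}

Our next task is to cut $\tau(\pi)$ in half. Let $I\subset G_K$ be the closed normal
subgroup generated by the inertia groups of the primes outside $S$.

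\begin{defn}
A quadratic character $\mu$ of $K$ is \emph{auxiliary} if $\delta_\mu=\mu\mu^c$ is
nontrivial on $I$. A prime $v\notin S$ is \emph{good} for $\mu$ if $\mu$ is
unramified at $v$ and at $v^c$.
\end{defn}

By weak approximation a quadratic character can be prescribed freely at finitely
many primes. In particular we can make it auxiliary, by requiring it to be ramified
at a split prime $\q\notin S$ of our choice and unramified at $\q^c$.

Let $\mu$ be auxiliary. Then $\pi\otimes\mu$ has the same weight and central
character as $\pi$, and
\begin{equation}\label{noninv}
\pi\otimes\mu\not\cong(\pi\otimes\mu)^c,
\end{equation}
because $\pi\otimes\delta_\mu$ ramifies at a prime outside $S$ while $\pi^c$ does
not. We may therefore put $\tau_\mu=\tau(\pi\otimes\mu)\otimes\mu$. At a good prime
$v$ its Frobenius eigenvalues are
\begin{equation}\label{eigen}
\alpha_v,\quad\beta_v,\quad\delta_\mu(v)\alpha_{v^c},\quad\delta_\mu(v)\beta_{v^c}.
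\end{equation}
For the rest of this section we assume that $\pi\not\cong\pi^c$, and we write
$\tau=\tau(\pi)$.

\begin{lem}\label{split}
For auxiliary $\mu$ there are representations $A_\mu$, $B_\mu$ of $G_K/I$ such that
\[\tau_\mu\cong A_\mu\oplus(B_\mu\otimes\delta_\mu),\qquad
\tau\cong A_\mu\oplus B_\mu.\]
\end{lem}

\begin{proof}
Let $H=\ker\delta_\mu$. By \eqref{eigen} and Chebotarev, the semisimple
representations $\tau_\mu|_H$ and $\tau|_H$ have the same trace, so they are
isomorphic. Hence $\tau_\mu$ is trivial on $H\cap I$, which has index two in $I$. The
space of $\tau_\mu$ is thus the direct sum of the subspace fixed by $I$ and the
subspace on which $I$ acts through $\delta_\mu$. Both are stable under $G_K$, as $I$
is normal. Call them $A_\mu$ and $B_\mu\otimes\delta_\mu$. Then $A_\mu\oplus B_\mu$
and $\tau$ are representations of $G_K/I$ which are isomorphic on $H$, and $H$ maps
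onto $G_K/I$.
\end{proof}

\begin{lem}\label{frob}
For auxiliary $\mu$ the representation $A_\mu$ is $2$-dimensional, and its Frobenius
polynomial at every $v\notin S$ is $P_v$.
\end{lem}

\begin{proof}
Let $v$ be good for $\mu$, with $\delta_\mu(v)=-1$. By Lemma~\ref{split} and
\eqref{eigen}, the traces of $A_\mu$ and $B_\mu$ at $\Frob_v$ have sum
$\lambda_v+\lambda_{v^c}$ and difference $\lambda_v-\lambda_{v^c}$. Hence
\begin{equation}\label{traces}
\tr A_\mu(\Frob_v)=\lambda_v,\qquad\tr B_\mu(\Frob_v)=\lambda_{v^c}.
\end{equation}

We claim that \eqref{traces} holds at every split prime $v\notin S$. Choose an
auxiliary $\nu$ such that $v$ is good for $\nu$, $\delta_\nu(v)=-1$, and $\delta_\nu$
ramifies at a prime outside $S$ where $\delta_\mu$ does not. Then
$(\delta_\mu,\delta_\nu)$ maps $I$ onto $\{\pm1\}^2$, so the open set
\[U=\{g\in G_K:\delta_\mu(g)=\delta_\nu(g)=-1\}\]
maps onto $G_K/I$. By the first paragraph and Chebotarev, $\tr A_\mu=\tr A_\nu$ and
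$\tr B_\mu=\tr B_\nu$ on $U$, and hence everywhere. Since \eqref{traces} holds at $v$
for $\nu$, the claim follows.

The split primes have density one in $K$, so \eqref{traces} shows that the
semisimple representations $B_\mu$ and $A_\mu^c$ are isomorphic. Thus
$\tau\cong A_\mu\oplus A_\mu^c$. In particular $A_\mu$ has dimension two, and its
Frobenius polynomials $R_v$ satisfy
\[R_vR_{v^c}=P_vP_{v^c},\qquad v\notin S.\]
For inert $v$ this reads $R_v^2=P_v^2$, so $R_v=P_v$. For split $v$ we have
$R_v=X^2-\lambda_vX+d_v$ with some $d_v$, while $P_v$ and $P_{v^c}$ have the same
constant term $e$ because $\omega=\omega^c$. Comparing the coefficients of $X^2$ and
$X^0$ gives $d_v+d_{v^c}=2e$ and $d_vd_{v^c}=e^2$. Therefore $d_v=e$ and $R_v=P_v$.
\end{proof}

\section{End of proof}

If $\pi\not\cong\pi^c$, then by Lemma~\ref{frob} the semisimple representation
$\rho(\pi)=A_\mu$ has all the properties asked for in Theorem~\ref{main}, except
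perhaps irreducibility.

If $\pi\cong\pi^c$, then \eqref{noninv} allows us to form
$\rho=\rho(\pi\otimes\mu)\otimes\mu$ for any auxiliary $\mu$. This representation is
semisimple, and at each prime $v$ that is good for $\mu$ it is unramified with
Frobenius polynomial $P_v$. By Chebotarev it does not depend on $\mu$, up to
isomorphism. Every $v\notin S$ is good for some auxiliary $\mu$, so again only
irreducibility remains.

For this we use the standard argument (cf.\ \cite[\S3]{T}). Suppose that $\rho$ is
reducible, and hence a sum of two characters. The polynomials $P_v$ have coefficients
in a fixed number field \cite[Th\'eor\`eme~3.13]{C}. By Henniart's theorem \cite{H}, a
semisimple abelian $\ell$-adic representation whose Frobenius polynomials have this
property is locally algebraic, so that its summands come from algebraic Hecke
characters. We obtain Hecke characters $\chi_1,\chi_2$ of $K$ with
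$\{\alpha_v,\beta_v\}=\{\chi_1(v),\chi_2(v)\}$ for almost all $v$. By
Jacquet--Shalika \cite[Theorem~4.4]{JS}, the Satake parameters of a cuspidal
representation cannot be of this form. Hence $\rho$ is irreducible, and
Theorem~\ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{A} T. Asai, \emph{On certain Dirichlet series associated with Hilbert modular forms and Rankin's method}, Math. Ann. \textbf{226} (1977), 81--94.

\bibitem{BDPS} T. Berger, L. Demb\'el\'e, A. Pacetti, M. H. \c{S}eng\"un, \emph{Theta lifts of Bianchi modular forms and applications to paramodularity}, J. Lond. Math. Soc. \textbf{92} (2015), 353--370.

\bibitem{BH} T. Berger, G. Harcos, \emph{$\ell$-adic representations associated to modular forms over imaginary quadratic fields}, Int. Math. Res. Not. (2007), Art. ID rnm113.

\bibitem{C} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, Boston, 1990, 77--159.

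\bibitem{F} Y. Flicker, \emph{Twisted tensors and Euler products}, Bull. Soc. Math. France \textbf{116} (1988), 295--313.

\bibitem{FH} S. Friedberg, J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. \textbf{142} (1995), 385--423.

\bibitem{GQT} W. T. Gan, Y. Qiu, S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014), 739--831.

\bibitem{HLTT} M. Harris, K.-W. Lan, R. Taylor, J. Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. \textbf{3} (2016), Paper No.~37.

\bibitem{HST} M. Harris, D. Soudry, R. Taylor, \emph{$l$-adic representations associated to modular forms over imaginary quadratic fields I. Lifting to $\GSp_4(\Q)$}, Invent. Math. \textbf{112} (1993), 377--411.

\bibitem{H} G. Henniart, \emph{Repr\'esentations $\ell$-adiques ab\'eliennes}, S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. 22, Birkh\"auser, Boston, 1982, 107--126.

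\bibitem{JL} H. Jacquet, R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem{KK} D. Kelmer, A. Kontorovich, \emph{Effective equidistribution of shears and applications}, Math. Ann. \textbf{370} (2018), 381--421.

\bibitem{L} G. Laumon, \emph{Fonctions z\^etas des vari\'et\'es de Siegel de dimension trois}, Ast\'erisque \textbf{302} (2005), 1--66.

\bibitem{M} C. P. Mok, \emph{Galois representations attached to automorphic forms on $\GL_2$ over CM fields}, Compos. Math. \textbf{150} (2014), 523--567.

\bibitem{N} K. Namikawa, \emph{Explicit inner product formulas and Bessel period formulas for HST lifts}, arXiv:1810.02603.

\bibitem{OS} H. Oh, N. Shah, \emph{Limits of translates of divergent geodesics and integral points on one-sheeted hyperboloids}, Israel J. Math. \textbf{199} (2014), 915--931.

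\bibitem{R} D. Rohrlich, \emph{On $L$-functions of elliptic curves and anticyclotomic towers}, Invent. Math. \textbf{75} (1984), 383--408.

\bibitem{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Ta} S. Takeda, \emph{Some local-global non-vanishing results for theta lifts from orthogonal groups}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5575--5599.

\bibitem{T2} R. Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991), 281--332.

\bibitem{T} R. Taylor, \emph{$l$-adic representations associated to modular forms over imaginary quadratic fields II}, Invent. Math. \textbf{116} (1994), 619--643.

\bibitem{We} R. Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque \textbf{302} (2005), 67--150.

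\end{thebibliography}
\end{document}
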